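# The Computational Threshold for Detecting Entanglement in Random States

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random mixed state on $\mathbb C^d\otimes\mathbb C^d$ with an $s$-dimensional environment is typically entangled until $s$ reaches roughly $d^3$. The standard efficient criteria, such as positivity of the partial transpose, are only known to detect this entanglement for $s=O(d^2)$. We show that this gap is computational. Assume the planted clique conjecture for 4-uniform hypergraphs, and let $s\ge d^{2+\epsilon}$. Then every polynomial-time algorithm that outputs only valid entanglement witnesses succeeds with probability tending to zero. The same holds for every convex criterion with a polynomial-time membership test. The computational threshold for both classes is therefore $s=d^{2+o(1)}$.

Our reduction builds on the dense Bernoulli rotations of Brennan and Bresler, which transfer a hidden clique through any design matrix with bounded singular values. We apply these rotations adaptively, with design matrices computed from the detection algorithm itself. If the algorithm performs too well, a hidden clique can be used to steer it into producing an invalid witness.

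# Part I. Summary of Results

## 1 Introduction

Deciding whether a given density matrix is entangled is a basic computational task in quantum information. Its canonical average-case model is the *random induced state*, obtained from a uniformly random pure state on $\mathbb C^d\otimes\mathbb C^d\otimes\mathbb C^s$ by tracing out the last factor. Aubrun, Szarek and Ye [ASY14] showed that this state passes from typically entangled to typically separable at a threshold between $cd^3$ and $Cd^3\log^2d$.

Efficient criteria fall polynomially short of this threshold. Prior work on their limitations is of three kinds.

1. **Thresholds of individual criteria.** The positive partial transpose (PPT) criterion stops detecting entanglement at $s=4d^2$ [Aub12], and realignment stops at $s=(8/3\pi)^2d^2$ [AN12]. The known guarantee for $k$-extendibility is a $k$-dependent multiple of $d^2$ [Lan16]. Moment relaxations of PPT on random states were recently studied in [LM26].
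2. **Lower bounds on descriptions.** Detecting all robustly entangled states requires exponentially many positive maps [AS17]. Semidefinite programs cannot describe the separable set exactly [Faw21], and small ones cannot approximate it well [HNW19].
3. **Worst-case hardness.** Separability testing is NP-hard at inverse polynomial accuracy [Gur03, Gha10]. Optimizing over separable states is conditionally hard even at constant accuracy [HM13].

The first line of work treats one criterion at a time, and the other two do not concern random states. None of them decides the following question.

**Question 1.1.** *Can a polynomial-time entanglement criterion detect random induced states with $s=d^{2+\epsilon}$, for some constant $\epsilon>0$?*

### 1.1 Overview

Assuming the hypergraph planted clique conjecture, we answer this question negatively for both standard meanings of "criterion": algorithms that produce an entanglement witness, and convex relaxations of the separable set. To our knowledge, this is the first average-case reduction to entanglement detection in this model. The bound matches PPT up to a factor $d^{o(1)}$. It does not cover a nonconvex test that outputs a single bit and no witness, a case discussed in Section 5.

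Our starting point is the work of Brennan and Bresler [BB20] on reductions between statistical problems. They showed that a planted structure can be re-encoded through an arbitrary matrix of bounded operator norm while the noise stays exactly isotropic. Their design matrices are chosen in advance to match a target distribution. We do not map to a planted target distribution at all, and instead recompute the design in each of polynomially many rounds.

Sections 2 and 3 state our assumption and results, and Section 4 explains the main ideas. Part II develops the reduction primitives, and Part III assembles them into the lower bounds.

## 2 Hypergraph Planted Clique

In $\mathrm{HPC}^4(m,k)$, the null distribution is the 4-uniform hypergraph on $m$ vertices that contains each hyperedge independently with probability $1/2$. The planted distribution also includes every hyperedge inside a uniformly random set of $k$ vertices.

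**Conjecture 2.1 (Hypergraph Planted Clique).** *For any constant $\delta>0$ and any sequence of parameters with $m\to\infty$ and $k\le m^{1/2-\delta}$, no randomized polynomial-time test solves $\mathrm{HPC}^4(m,k)$ with Type I+II error tending to zero.*

Hypergraph planted clique is a standard assumption for tensor problems [ZX18, LZ20]. Conjecture 2.3(4) of [BB20] is its secret leakage version, in which a partition with one clique vertex per part is revealed. Randomly relabelling the vertices maps that problem to ours. Thus the secret leakage conjecture also implies all of our results.

## 3 Problems and Statistical-Computational Gaps

Throughout, $n=d^2$ and $\langle A,B\rangle=\operatorname{tr}(AB)$ for Hermitian matrices. A *state* is a positive semidefinite matrix of trace one on $\mathbb C^d\otimes\mathbb C^d$. It is *separable* if it is a convex combination of *product states* $aa^\dagger\otimes bb^\dagger$, where $a$ and $b$ are unit vectors. The induced measure $\mu_{d,s}$ is the law of
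$$\rho(X)=XX^\dagger/\|X\|_F^2,$$
where the entries of $X\in\mathbb C^{n\times s}$ have independent $\mathcal N(0,1)$ real and imaginary parts. Algorithms receive the matrix $\rho$ itself. We always assume that $d^2\le s\le\mathrm{poly}(d)$.

### 3.1 Finding Entanglement Witnesses

A *witness* is a Hermitian matrix $W$ with $\langle W,\sigma\rangle\ge0$ for all separable $\sigma$. By the separating hyperplane theorem, $\rho$ is entangled if and only if $\langle W,\rho\rangle<0$ for some witness $W$.

A *witness finder* is a randomized algorithm that, on every input state $\rho$, either abstains or outputs a witness $W$ with $\langle W,\rho\rangle<0$. It *succeeds* when it does not abstain. PPT, realignment and each fixed level of the hierarchy of [DPS04] give witness finders. So does any procedure that selects a positive map or a local filter depending on $\rho$.

**Theorem 3.1 (Lower Bounds for Witness Finders).** *Assume Conjecture 2.1 and fix $\epsilon>0$. Every polynomial-time witness finder succeeds on $\rho\sim\mu_{d,s}$ with probability at most $d^{1+\epsilon}/\sqrt s$, for all sufficiently large $d$.*

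For $d^{2+\delta}\le s\le cd^3$, the state is therefore entangled with probability $1-o(1)$, while every efficient witness finder abstains with probability $1-o(1)$. The algorithm may be nonlinear and discontinuous, and its output need not lie in any fixed tractable family. We only require that it never outputs an invalid witness.

### 3.2 Convex Criteria

A *convex criterion* is a closed convex set $\mathcal C=\mathcal C_d$ of trace-one Hermitian matrices that contains the separable states. It detects $\rho$ if $\rho\notin\mathcal C$. For traceless Hermitian $\Delta$, define the gauge
$$g_{\mathcal C}(\Delta)=\inf\{t>0: I/n+\Delta/t\in\mathcal C\}.$$
The quantity $g_{\mathcal C}(\rho-I/n)$ measures how much white noise $\rho$ can absorb before it escapes detection.

**Theorem 3.2 (Lower Bounds for Convex Criteria).** *Assume Conjecture 2.1 and fix $\epsilon>0$. If membership in a convex criterion $\mathcal C$ can be decided in polynomial time, then for $\rho\sim\mu_{d,s}$ and all sufficiently large $d$,*
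$$\mathbb P[\rho\notin\mathcal C]\le\mathbb E\,g_{\mathcal C}(\rho-I/n)\le d^{1+\epsilon}/\sqrt s.$$

## 4 Technical Overview

### 4.1 Witnesses and the Dual Problem

For a traceless Hermitian matrix $H$, let $h(H)$ be the maximum of $\langle H,P\rangle$ over product states $P$. Then $I-H$ is a witness exactly when $h(H)\le1$. A hypergraph clique can be turned into a Gaussian matrix whose mean $\theta$ has $h(\theta)$ nearly as large as $d$. This makes it hard to certify upper bounds on $h$, by the usual quiet planting argument (see, e.g., [BKW20]).

A witness finder solves the polar problem, and the difficulty is to pass from one to the other. The ellipsoid method does so in the worst case [Gur03], but it needs an oracle that works on all inputs. Our algorithm may abstain on every atypical input. The mean width of the separable set is related to its threshold in [ASY14] using the $MM^*$-estimate and volume inequalities, but that argument does not give a reduction.

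One might add the planted signal to the input state and hope that the output $H$ tilts toward it. This fails because the constraint $h(H)\le1$ is one-sided. Large negative nonlinear terms in the algorithm's response can cancel the linear term.

### 4.2 Adaptive Bernoulli Rotations

We instead build the Gaussian matrix $X$ as a random walk, and track the conditional expectation of the algorithm's final output. This is an average of valid outputs, so it always satisfies $h\le1$. Over one short step it responds linearly, through a Jacobian that we can estimate by sampling.

We use the pseudoinverse of this Jacobian as the design matrix of a Bernoulli rotation. Under the null distribution, the step is standard Gaussian regardless of the design. Under the planted distribution, the step has a small drift that moves the expected output exactly in the direction $\theta$. The reduction never needs to know $\theta$.

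Comparing a martingale to a Gaussian through its covariance increments is an idea from convex geometry. It appears in the work of Eldan and Lehec [EL14], and related stochastic methods give mean width estimates for nonsymmetric bodies [BK25]. Our reduction can be viewed as an algorithmic comparison of this kind.

### 4.3 Design Matrices and Parameter Correspondence

A single Jacobian may have low rank. We therefore run many walks in parallel and rotate their outputs by independent local unitaries. With harmonic weights, the stacked Jacobian has least singular value comparable to the *average* singular value of one Jacobian, up to logarithmic factors.

Suppose the output has expected correlation $v$ with $\rho$. We show that this forces the Jacobians to have total nuclear norm of order $vd^2\sqrt s$, suitably normalized. This is spread over about $d^4$ dimensions, so we can steer at speed about $v\sqrt s/d^2$. A signal with $h(\theta)\approx d$ then moves the output by about $v\sqrt s/d$. Validity requires this to be $O(1)$, which gives the threshold in our theorems.

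## 5 Further Directions and Open Problems

**Tests Without Witnesses.** Can Theorem 3.1 be extended to every sound test with a one-bit output? It would suffice to find separable states that are computationally indistinguishable from $\mu_{d,s}$. Mixtures of independent uniform product states are a poor candidate, since their law is invariant under partial transposition and $\mu_{d,s}$ is not.

**Sharper Thresholds.** Our bound loses a factor $d^\epsilon$. Since the reduction makes only polynomially many black-box calls, it also transfers superpolynomial hardness from Gaussian spiked tensor problems. The exact tradeoff between running time and $s$ remains open.

**More Parties.** We use bipartiteness to discard the local components of a witness at low cost. The analogous threshold for three or more parties seems to need an additional argument.

# Part II. Average-Case Reduction Techniques

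## 6 Preliminaries and Problem Formulations

As in [BB20], we assume that Gaussian sampling and explicit real linear algebra, including spectral decompositions, can be performed exactly in polynomial time. Algorithms are given the problem parameters. We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the operator, Frobenius and nuclear norms.

We use the following three published results.

**Fact 6.1 ([GB02]).** *If $\Delta$ is Hermitian and $\|\Delta\|_F\le1$, then $I+\Delta$ is a nonnegative combination of product states.*

**Fact 6.2 (Matrix Chernoff [Tro12]).** *Let $\Pi_1,\dots,\Pi_m$ be independent $D\times D$ random matrices with $0\preceq\Pi_i\preceq I$ and $\sum_i\mathbb E\,\Pi_i\succeq\ell I$. Then $\sum_i\Pi_i\succeq(\ell/2)I$ with probability at least $1-De^{-\ell/8}$.*

**Fact 6.3 ([DS01]).** *If $G$ is a real $n\times s$ standard Gaussian matrix, then $\mathbb P[\|G\|>\sqrt n+\sqrt s+u]\le e^{-u^2/2}$ for all $u\ge0$.*

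### 6.1 The Set of Normalized Witnesses

Let $V$ be the real Hilbert space of traceless Hermitian matrices on $\mathbb C^d\otimes\mathbb C^d$. It splits orthogonally as $V=V_0\oplus V_1$. Here $V_0$ is spanned by the matrices $A\otimes B$, and $V_1$ by the matrices $A\otimes I$ and $I\otimes B$, with $A$ and $B$ traceless and Hermitian. Thus
$$D:=\dim V_0=(n-1)^2,\qquad\dim V_1=2(n-1).$$
A *local rotation* is the orthogonal map $O:V\to V$ given by conjugation with $U\otimes U'$, for unitaries $U$ and $U'$. It preserves $V_0$ and $V_1$. A *random* local rotation uses independent Haar unitaries. Define
$$\mathcal W=\{H\in V:h(H)\le1\}.$$

**Lemma 6.4 (Properties of $\mathcal W$).**

1. *Every witness satisfies $\|W\|_F\le\operatorname{tr}W$. The set $\mathcal W$ is convex and invariant under local rotations, and $\|H\|_F\le n$ for all $H\in\mathcal W$.*
2. *If $O$ is a random local rotation, then $\mathbb E[OH]=0$ for all $H\in V$. Furthermore, $\mathbb E[O\Pi O^\top]=(\operatorname{tr}\Pi/D)\,I_{V_0}$ for every symmetric operator $\Pi$ on $V_0$.*

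*Proof.* For a witness $W\neq0$, Fact 6.1 gives $\langle W,I-W/\|W\|_F\rangle\ge0$, which is the first inequality. If $H\in\mathcal W$, then $I-H$ is a witness of trace $n$, so $n+\|H\|_F^2=\|I-H\|_F^2\le n^2$. Convexity and invariance are immediate from the definition of $h$.

Averaging over local unitaries sends $H$ to $(\operatorname{tr}H/n)I=0$. The complexification of $V_0$ is the outer tensor product of two irreducible adjoint representations, so $V_0$ is irreducible. The operator $\mathbb E[O\Pi O^\top]$ is symmetric and commutes with all local rotations. It is therefore scalar, and taking traces completes the proof. ∎

### 6.2 A Common Formulation

Both main theorems will follow from a bound for the following class of algorithms.

**Definition 6.5 (Witness Algorithms).** A *witness algorithm* $\mathcal B$ is a randomized polynomial-time algorithm that maps a state $\rho$ to a matrix $B\in V$. For some constant $C_0$ and every state $\rho$, it must satisfy
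$$\mathbb E\|B\|_F^2\le d^{C_0}\qquad\text{and}\qquad H(\rho):=\mathbb E[B]\in\mathcal W.$$
Its *value* is $v=\mathbb E_{\rho\sim\mu_{d,s}}\langle H(\rho),\rho\rangle$.

We identify $\mathbb C^{n\times s}$ with $\mathbb R^N$, where $N=2ns$, and abbreviate $H(\rho(x))$ to $H(x)$. We fix the parameters
$$T=n^4,\qquad\ell=\lceil\log^2d\rceil,\qquad M=\ell n,\qquad L=\sum_{i=1}^M\frac1i,\qquad w_i=\frac1{iL}.$$
Note that $\sum_{i=1}^M w_i=1$ and $L=O(\log d)$. From now on, $d$ is sufficiently large.

## 7 Adaptive Bernoulli Rotations

### 7.1 Mapping Cliques to Spiked Observables

We use the Gaussian rejection kernel of [BBH18], restated as Lemma 7.1 in [BB20]. For a parameter $R$, this is a randomized $\mathrm{poly}(R)$-time map from $\{0,1\}$ to $\mathbb R$. It sends $\mathrm{Bern}(1/2)$ to $\mathcal N(0,1)$, and the constant $1$ to $\mathcal N(\mu,1)$, each within $O(R^{-3})$ in total variation. Here $\mu=c/\sqrt{\log R}$ for an absolute constant $c\in(0,1)$.

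**Lemma 7.1 (Spiked Observables).** *Fix $\epsilon\in(0,1)$, and let $\kappa=\lceil d^{1/2-\epsilon/8}\rceil$ and $m=\kappa\lfloor d/2\kappa\rfloor$. There is a polynomial-time map from instances of $\mathrm{HPC}^4(4m,4\kappa)$ to $V_0$ whose output is within $o(1)$ in total variation of:*

- *$\mathcal N(0,I_{V_0})$, under the null distribution;*
- *a mixture of laws $\mathcal N(\theta,I_{V_0})$ with $\|\theta\|_F\le n$ and $h(\theta)\ge d^{1-\epsilon/2}$, under the planted distribution.*

*Proof.* Split the vertices into four fixed groups, each identified with $[m]$. Keep the $m^4$ hyperedge indicators that have one vertex in each group. Apply the rejection kernel to each of them with $R=d^2$, at a total cost of $O(d^{-2})$ in total variation.

Let $e_1,\dots,e_d$ be the standard basis of $\mathbb C^d$. Since $2m\le d$, we may define
$$E_{ii'}=(e_ie_{m+i'}^\dagger+e_{m+i'}e_i^\dagger)/\sqrt2,\qquad i,i'\in[m].$$
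The matrices $E_{ii'}\otimes E_{jj'}$ are orthonormal elements of $V_0$. Use the $m^4$ Gaussianized entries as coefficients of these matrices, and add standard Gaussian noise on their orthogonal complement in $V_0$. This proves the claim under the null distribution.

Under the planted distribution, condition on the clique. Let $Q_1,\dots,Q_4$ be its intersections with the four groups, and let $\kappa_r=|Q_r|$. The output is then close to $\mathcal N(\theta,I_{V_0})$, where
$$\theta=\mu\sum_{(i,i',j,j')\in Q_1\times Q_2\times Q_3\times Q_4}E_{ii'}\otimes E_{jj'}.$$
Since $\sum_r\kappa_r=4\kappa$, we have $\|\theta\|_F=\mu\sqrt{\kappa_1\kappa_2\kappa_3\kappa_4}\le\kappa^2\le n$. By Chebyshev's inequality, all $\kappa_r\ge\kappa/2$ with probability $1-o(1)$. On this event, let
$$a=\frac{\mathbf 1_{Q_1}}{\sqrt{2\kappa_1}}+\frac{\mathbf 1_{m+Q_2}}{\sqrt{2\kappa_2}},$$
and define $b$ in the same way from $Q_3$ and $Q_4$. Then $a^\dagger E_{ii'}a=(2\kappa_1\kappa_2)^{-1/2}$ for $(i,i')\in Q_1\times Q_2$, and likewise for $b$. Hence
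$$h(\theta)\ge\frac\mu2\sqrt{\kappa_1\kappa_2\kappa_3\kappa_4}\ge\frac{\mu\kappa^2}8\ge d^{1-\epsilon/2}.\qquad∎$$

### 7.2 Rotations with Adaptive Designs

The next lemma combines Gaussian cloning [BBH18] with the rotation and noise-correction step of [BB20, Lemma 8.1]. The only new feature is that the design may depend on earlier outputs.

**Lemma 7.2 (Adaptive Rotations).** *Fix $\theta\in V_0$ and let $Y\sim\mathcal N(\theta,I_{V_0})$. Draw independent standard Gaussians $G_1,\dots,G_T$ in $V_0$, with average $\bar G$, and set*
$$Y_t=Y/\sqrt T+G_t-\bar G.$$
*For $t=1,\dots,T$, let $A_t:V_0\to\mathbb R^{MN}$ be a linear map with $\|A_t\|\le1$, computed from $\xi_1,\dots,\xi_{t-1}$ and from independent auxiliary randomness. Let*
$$\xi_t=A_tY_t+(I-A_tA_t^\top)^{1/2}G_t',$$
*where $G'_t$ is a fresh standard Gaussian. Then, given $\xi_1,\dots,\xi_{t-1}$ and the auxiliary randomness, $\xi_t\sim\mathcal N(A_t\theta/\sqrt T,\,I_{MN})$.*

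*Proof.* The $Y_t$ are jointly Gaussian with mean $\theta/\sqrt T$. Their covariances are
$$\operatorname{Cov}(Y_t,Y_u)=\big(T^{-1}+\mathbf 1\{t=u\}-T^{-1}\big)I,$$
so they are independent with identity covariance. Thus $(Y_t,G_t')$ is independent of the variables being conditioned on. Conditionally, $\xi_t$ is Gaussian with the stated mean and with covariance $A_tA_t^\top+(I-A_tA_t^\top)=I$. ∎

## 8 Design Matrices from Witness Algorithms

Fix a witness algorithm $\mathcal B$ with mean output $H$ and value $v$.

### 8.1 Smoothed Witnesses and Their Jacobians

Let $\tau_t=T-t+1$ and $g\sim\mathcal N(0,I_N)$. For $1\le t\le T$, define
$$F_t(x)=\mathbb E\,H(x+\sqrt{\tau_t}\,g),\qquad J_t(x)=\tau_t^{-1/2}\,\mathbb E\big[H(x+\sqrt{\tau_t}\,g)\,g^\top\big],$$
and set $F_{T+1}=H$. Here $J_t(x)$ is a linear map from $\mathbb R^N$ to $V$. By convexity, $F_t(x)\in\mathcal W$. We also have $\mathbb E\,F_{t+1}(x+g)=F_t(x)$.

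In this section, $S_t=\xi_1+\dots+\xi_t$ is a walk with independent $\mathcal N(0,I_N)$ steps. Define
$$a_t=\mathbb E\|J_t(S_{t-1})\|_*,\qquad f_t=\big(\mathbb E\|J_t(S_{t-1})\|_F^2\big)^{1/2}.$$

**Lemma 8.1 (Properties of the Jacobians).**

1. *If $\|\nu\|_2\le1$, then $\|F_t(x+\nu)-F_t(x)-J_t(x)\nu\|_F\le n\|\nu\|_2^2/\tau_t$.*
2. *We have $J_t(S_{t-1})=\mathbb E[H(S_T)\xi_t^\top\mid S_{t-1}]$ and $\sum_tf_t\le n\sqrt T$.*
3. *Given $x$, one can compute in polynomial time an unbiased estimate $\hat J$ of $J_t(x)$ with $\mathbb E\|\hat J-J_t(x)\|_F^2\le T^{-2}$.*

*Proof.* For (1), let $u=\nu/\sqrt{\tau_t}$. By a Gaussian change of measure, the remainder equals
$$\mathbb E\Big[H(x+\sqrt{\tau_t}\,g)\big(e^{\langle u,g\rangle-\|u\|_2^2/2}-1-\langle u,g\rangle\big)\Big].$$
The scalar factor has second moment $e^{\|u\|_2^2}-1-\|u\|_2^2\le\|u\|_2^4$. Since $\|H\|_F\le n$, the bound follows.

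For (2), let $\zeta=S_T-S_{t-1}\sim\mathcal N(0,\tau_tI)$. Then $\mathbb E[\xi_t\mid\zeta]=\zeta/\tau_t$, which gives the identity. Now let $Z=\sum_tJ_t(S_{t-1})\xi_t$. Its summands are martingale differences, so the identity yields
$$\mathbb E\langle H(S_T),Z\rangle=\sum_tf_t^2=\mathbb E\|Z\|_F^2.$$
By Cauchy–Schwarz, $\sum_tf_t^2\le\mathbb E\|H(S_T)\|_F^2\le n^2$, and hence $\sum_tf_t\le n\sqrt T$.

For (3), draw $g$, run $\mathcal B$ on $\rho(x+\sqrt{\tau_t}\,g)$ to obtain $B$, and form $Bg^\top/\sqrt{\tau_t}$. This is unbiased and has second moment at most $d^{C_0}N$. Average $\lceil d^{C_0}NT^2\rceil$ independent copies. ∎

The next lemma is the only place where the structure of the induced measure is used.

**Lemma 8.2 (Value Forces Large Jacobians).** *It holds that*
$$\frac1{\sqrt T}\sum_{t=1}^Ta_t\ge\frac{vn\sqrt s}6-1.$$

*Proof.* The state $\rho(S_T)$ has law $\mu_{d,s}$ and is independent of $\|S_T\|_F$. Therefore
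$$\mathbb E\langle H(S_T),S_TS_T^\dagger\rangle=v\,\mathbb E\|S_T\|_F^2=2vnsT.\tag{1}$$
Let $\Lambda_t$ be the real-linear map $\xi\mapsto S_{t-1}\xi^\dagger+\xi S_{t-1}^\dagger$. It satisfies $\|\Lambda_t\|\le2\|S_{t-1}\|$, and
$$S_TS_T^\dagger=\sum_t\Lambda_t\xi_t+\sum_t\xi_t\xi_t^\dagger.$$

We first bound the contribution of the second sum. Since $H$ is traceless, we may replace each $\xi_t\xi_t^\dagger$ by $\xi_t\xi_t^\dagger-2sI$. The resulting sum consists of $sT$ independent centered matrices, one for each column of each step. Each has expected squared Frobenius norm $4n^2$. By Cauchy–Schwarz, the contribution to (1) is at most $n\sqrt{4n^2sT}=2n^2\sqrt{sT}$.

For the first sum, Lemma 8.1(2) gives
$$\mathbb E\langle H(S_T),\Lambda_t\xi_t\rangle=\mathbb E\operatorname{tr}\big(J_t(S_{t-1})^\top\Lambda_t\big)\le2\,\mathbb E\big[\|J_t(S_{t-1})\|_*\,\|S_{t-1}\|\big].$$
Let $X$ be as in the definition of $\mu_{d,s}$. Apply Fact 6.3 to its real and imaginary parts. As $n\le s$, we get
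$$\mathbb P[\|X\|>6\sqrt s+y]\le2e^{-s/2}e^{-y^2/8}\quad\text{for }y\ge0.$$
Integrating this bound, and using that $S_{t-1}$ is distributed as $\sqrt{t-1}\,X$, gives
$$\mathbb E\big(\|S_{t-1}\|-6\sqrt{Ts}\big)_+^2\le16Te^{-s/2}.$$
Also $\|J_t\|_*\le n\|J_t\|_F$, because $\dim V\le n^2$. Hence
$$\mathbb E\langle H(S_T),\Lambda_t\xi_t\rangle\le12\sqrt{Ts}\,a_t+8n\sqrt T\,e^{-s/4}f_t.$$

Summing over $t$ and substituting into (1) yields
$$2vnsT\le12\sqrt{Ts}\sum_ta_t+8n^2Te^{-s/4}+2n^2\sqrt{sT}.$$
Divide by $12T\sqrt s$. The last term becomes $1/6$ and the middle term becomes $o(1)$, which completes the proof. ∎

### 8.2 Stacking Randomly Rotated Jacobians

We now convert a lower bound on an expected nuclear norm into a lower bound on a least singular value.

**Lemma 8.3 (Least Singular Value of the Stack).** *Let $K_1,\dots,K_M$ be i.i.d. copies of a random linear map $K:\mathbb R^N\to V_0$ with $\mathbb E\|K\|_F^2<\infty$. Let $O_1,\dots,O_M$ be independent random local rotations, also independent of the $K_i$. Define $\mathcal K:\mathbb R^{MN}\to V_0$ by*
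$$\mathcal K(u_1,\dots,u_M)=\sum_{i=1}^Mw_iO_iK_iu_i,$$
*and let $\gamma=\lambda_{\min}(\mathcal K\mathcal K^\top)^{1/2}$. With probability at least $1-De^{-\ell/8}$,*
$$\gamma\ge\frac{\mathbb E\|K\|_*-2d\,(\mathbb E\|K\|_F^2)^{1/2}}{2\ell DL^2}.$$

*Proof.* For $\beta>0$, let $\phi(\beta)$ be the expected number of singular values of $K$ that are at least $\beta$. This function is nonincreasing and left-continuous. It is at most $\min\{D,\mathbb E\|K\|_F^2/\beta^2\}$, and its integral is $\mathbb E\|K\|_*$. For $1\le j\le M$, define
$$\beta_j=\max\{\beta>0:\phi(\beta)\ge\ell D/j\},$$
with $\beta_j=0$ if the set is empty. Let $b=\max_j\beta_j/j$.

We first bound $b$ from below. If $\beta>bj$, then $\phi(\beta)<\ell D/j$. Splitting the integral of $\phi$ at the points $b,2b,\dots,Mb$ gives
$$\mathbb E\|K\|_*\le bD+\sum_{j=1}^{M-1}\frac{b\ell D}j+\int_0^\infty\min\Big\{\frac{\ell D}M,\frac{\mathbb E\|K\|_F^2}{\beta^2}\Big\}\,d\beta.$$
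The last integral equals $2(\ell D\,\mathbb E\|K\|_F^2/M)^{1/2}$, and $\ell D/M\le d^2$. Hence
$$\mathbb E\|K\|_*\le2b\ell DL+2d\,(\mathbb E\|K\|_F^2)^{1/2}.\tag{2}$$

It remains to show that $\gamma\ge b/L$ with the stated probability. We may assume that $b>0$. Fix $j$ with $\beta_j=bj$. Let $\Pi_i$ project onto the left singular vectors of $K_i$ with singular value at least $\beta_j$. Since $w_i\ge1/(jL)$ for $i\le j$,
$$\mathcal K\mathcal K^\top=\sum_{i=1}^Mw_i^2O_iK_iK_i^\top O_i^\top\succeq\frac{b^2}{L^2}\sum_{i=1}^jO_i\Pi_iO_i^\top.$$
By Lemma 6.4(2), the last sum has mean $(j\phi(\beta_j)/D)I\succeq\ell I$. By Fact 6.2, it dominates $(\ell/2)I\succeq I$ with probability at least $1-De^{-\ell/8}$. Combining this with (2) proves the lemma. ∎

# Part III. Computational Lower Bounds

## 9 Steering a Witness Algorithm

Our main reduction is shown below. Step 3(b) restricts each Jacobian to input directions that leave the $V_1$ component of the witness unchanged. This allows us to steer within the irreducible space $V_0$.

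> **Algorithm STEER**
>
> *Inputs:* a matrix $Y\in V_0$, a witness algorithm $\mathcal B$, and the parameters $d$ and $s$.
>
> 1. *Clone.* Form $Y_1,\dots,Y_T$ from $Y$ as in Lemma 7.2.
> 2. *Initialize.* For each $i\in[M]$, draw a random local rotation $O_i$ and set $S_0^{(i)}=0\in\mathbb R^N$.
> 3. For $t=1,\dots,T$:
>    - (a) *Estimate.* For each $i$, use fresh randomness to compute the estimate $\hat J_{t,i}$ of $J_t(S^{(i)}_{t-1})$ from Lemma 8.1(3).
>    - (b) *Trim.* Let $R_{t,i}$ be the orthogonal projection onto $\{u:\hat J_{t,i}u\in V_0\}$, and set $K_{t,i}=\hat J_{t,i}R_{t,i}$.
>    - (c) *Design.* Form $\mathcal K_t$ and $\gamma_t$ from the $K_{t,i}$ and $O_i$ as in Lemma 8.3. Set $A_t=\gamma_t\mathcal K_t^\top(\mathcal K_t\mathcal K_t^\top)^{-1}$ if $\gamma_t>0$, and $A_t=0$ otherwise.
>    - (d) *Rotate.* Compute $\xi_t=(\xi_t^{(1)},\dots,\xi_t^{(M)})$ from $Y_t$ and $A_t$ as in Lemma 7.2. Set $S_t^{(i)}=S_{t-1}^{(i)}+\xi_t^{(i)}$ for each $i$.
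> 4. *Output* $\Gamma=T^{-1/2}\sum_t\gamma_t$.

The design satisfies $A_t^\top A_t=\gamma_t^2(\mathcal K_t\mathcal K_t^\top)^{-1}\preceq I$ when $\gamma_t>0$, so Lemma 7.2 applies. The following guarantee is unconditional.

**Theorem 9.1 (Reduction to Witness Algorithms).** *Let $\mathcal B$ be a witness algorithm of value $v$. Then STEER runs in polynomial time and outputs $\Gamma\ge0$. For $Y\sim\mathcal N(\theta,I_{V_0})$, the following hold.*

1. *If $\theta=0$, then with probability $1-o(1)$,*
$$\Gamma\ge\frac{v\sqrt s-36d}{12\,\ell L^2d^2}.$$
2. *If $\|\theta\|_F\le n$, then $h(\theta)\cdot\mathbb E[\Gamma]\le2$.*

The running time is polynomial because $T$, $M$, $N$ and the number of samples in Step 3(a) are. We prove the two claims in separate lemmas.

**Lemma 9.2 (The Null Case).** *Claim (1) of Theorem 9.1 holds.*

*Proof.* When $\theta=0$, Lemma 7.2 shows that each $\xi_t$ is standard Gaussian given the earlier steps, the rotations and the estimation randomness. Thus the $M$ walks are independent standard Gaussian walks, independent of the rotations and the estimation randomness. For each fixed $t$, the maps $K_{t,i}$ are therefore i.i.d. and independent of the $O_i$.

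Write $\hat J$ and $K$ for one copy of $\hat J_{t,i}$ and $K_{t,i}$. Lemma 8.1(3) and Jensen's inequality give
$$\mathbb E\|\hat J\|_*\ge a_t,\qquad(\mathbb E\|\hat J\|_F^2)^{1/2}\le f_t+T^{-1}.$$
The map $\hat J-K=\hat J(I-R_{t,i})$ has rank at most $\dim V_1\le2d^2$. Both it and $K$ have Frobenius norm at most $\|\hat J\|_F$. In particular, $\|K\|_*\ge\|\hat J\|_*-\sqrt2\,d\,\|\hat J\|_F$. It follows that
$$\mathbb E\|K\|_*-2d\,(\mathbb E\|K\|_F^2)^{1/2}\ge a_t-4d\,(f_t+T^{-1}).$$

Apply Lemma 8.3 for each $t$. The total failure probability is at most $TDe^{-\ell/8}=o(1)$. Summing over $t$ and using Lemmas 8.1(2) and 8.2, we obtain
$$2\ell DL^2\,\Gamma\ge\frac{vd^2\sqrt s}6-1-4d\,(d^2+T^{-1/2})\ge\frac{d^2(v\sqrt s-36d)}6.$$
Since $D\le d^4$ and $\Gamma\ge0$, the lemma follows. ∎

**Lemma 9.3 (The Planted Case).** *Claim (2) of Theorem 9.1 holds.*

*Proof.* For $0\le t\le T$, define
$$Z_t=\sum_{i=1}^Mw_i\,O_iF_{t+1}(S_t^{(i)}).$$
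Each $Z_t$ is a convex combination of elements of $\mathcal W$, so $Z_t\in\mathcal W$. This is where we use that $\mathcal B$ is valid on every input. By Lemma 6.4(2), $\mathbb E[Z_0]=0$.

Let $\mathcal F_t$ be generated by the rotations, the steps before round $t$, and the estimates up to and including round $t$. Write $A_t\theta/\sqrt T=(\nu_1,\dots,\nu_M)$, so that $\|\nu_i\|_2\le n/\sqrt T\le1$. By Lemma 7.2, $\xi_t^{(i)}\sim\mathcal N(\nu_i,I_N)$ given $\mathcal F_t$. Therefore
$$\mathbb E[Z_t-Z_{t-1}\mid\mathcal F_t]=\sum_iw_iO_i\big(F_t(S_{t-1}^{(i)}+\nu_i)-F_t(S_{t-1}^{(i)})\big).\tag{3}$$

The range of $A_t$ lies in the range of $\mathcal K_t^\top$. Hence each $\nu_i$ lies in the range of $R_{t,i}$, and $\hat J_{t,i}\nu_i=K_{t,i}\nu_i$. By the choice of $A_t$,
$$\sum_iw_iO_i\hat J_{t,i}\nu_i=\mathcal K_tA_t\theta/\sqrt T=\gamma_t\theta/\sqrt T.\tag{4}$$
By parts (1) and (3) of Lemma 8.1, the expected Frobenius distance between (3) and (4) is at most
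$$\frac{n^3}{T\tau_t}+\frac n{T^{3/2}}.$$
Since $T=n^4$, these errors sum to at most $(2+\log T)/n\le1$. Summing (3) over $t$ thus gives
$$\big\|\mathbb E[Z_T]-\mathbb E[\Gamma]\,\theta\big\|_F\le1.$$

Let $P$ be a product state with $\langle\theta,P\rangle=h(\theta)$. As $\|P\|_F=1$ and $\mathbb E[Z_T]\in\mathcal W$, we conclude that
$$h(\theta)\,\mathbb E[\Gamma]\le\langle\mathbb E[Z_T],P\rangle+1\le2.$$
This completes the proof of the lemma, and of Theorem 9.1. ∎

## 10 Lower Bounds for Entanglement Detection

We first combine STEER with Lemma 7.1 to bound the value of any witness algorithm.

**Theorem 10.1 (Lower Bounds for Witness Algorithms).** *Assume Conjecture 2.1 and fix $\epsilon>0$. Every witness algorithm has value $v\le d^{1+\epsilon}/\sqrt s$ for all sufficiently large $d$.*

*Proof.* We may assume that $\epsilon<1$. Suppose that $v>d^{1+\epsilon}/\sqrt s$ for infinitely many $d$, and restrict to these $d$. Take $\kappa$ and $m$ as in Lemma 7.1. Then $4\kappa\le(4m)^{1/2-\epsilon/16}$ for large $d$, so Conjecture 2.1 applies to $\mathrm{HPC}^4(4m,4\kappa)$.

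Given an instance, map it to $Y\in V_0$ by Lemma 7.1 and run STEER. Declare that no clique is planted if and only if $\Gamma\ge d^{-1+3\epsilon/4}$.

Under the null distribution, this inequality holds with probability $1-o(1)$ by Theorem 9.1(1), since $\ell L^2=O(\log^4d)$. Under the planted distribution, up to $o(1)$ in total variation, we may condition on $\theta$ with $\|\theta\|_F\le n$ and $h(\theta)\ge d^{1-\epsilon/2}$. Theorem 9.1(2) and Markov's inequality then give
$$\mathbb P\big[\Gamma\ge d^{-1+3\epsilon/4}\big]\le2d^{-1+\epsilon/2}\cdot d^{1-3\epsilon/4}=2d^{-\epsilon/4}.$$
The test runs in polynomial time and has Type I+II error $o(1)$, contradicting Conjecture 2.1. ∎

### 10.1 Witness Finders

*Proof of Theorem 3.1.* Run the witness finder on $\rho$. If it abstains, output $B=0$. Otherwise it returns a nonzero witness $W$, which has $\operatorname{tr}W>0$ by Lemma 6.4(1). In this case output
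$$B=I-nW/\operatorname{tr}W.$$
In both cases $B\in\mathcal W$, so this is a witness algorithm. We have $\langle B,\rho\rangle>1$ upon success and $\langle B,\rho\rangle=0$ otherwise. Its value is therefore at least the success probability, and Theorem 10.1 applies. ∎

### 10.2 Convex Criteria

To turn a membership test into a witness algorithm, we differentiate a smoothed gauge. This is a standard device in convex optimization; see, for example, [LSV18].

*Proof of Theorem 3.2.* Write $g=g_{\mathcal C}$. This function is nonnegative and sublinear on $V$. By Fact 6.1, $g(\Delta)\le n\|\Delta\|_F$. Moreover, $g(P-I/n)\le1$ for every product state $P$. If $\rho\notin\mathcal C$, then $g(\rho-I/n)\ge1$ by convexity. This gives the first inequality of the theorem.

Let $\delta=1/(n^3s)$. Bisection on $[0,n\|\Delta\|_F]$, with $O(\log d)$ membership queries, computes $\hat g(\Delta)$ satisfying
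$$|\hat g(\Delta)-g(\Delta)|\le\delta^2\|\Delta\|_F.$$
On input $\rho$, put $\Delta=\rho-I/n$, so that $\|\Delta\|_F\le1$. Draw a standard Gaussian $G\in V$ and output
$$B=\frac{\hat g(\Delta+\delta G)}{2\delta}\,G.$$
Its second moment is polynomially bounded. Define the smooth convex function $g_\delta(\Delta)=\mathbb E\,g(\Delta+\delta G)$, whose gradient is $\delta^{-1}\mathbb E[g(\Delta+\delta G)G]$. Since $\mathbb E\|G\|_F^2\le n^2$,
$$H(\rho)=\mathbb E[B]=\tfrac12\nabla g_\delta(\Delta)+e,\qquad\|e\|_F\le\tfrac\delta2(n+\delta n^2)\le\delta n.$$

We check validity. Sublinearity gives $g_\delta(\Delta+t\Delta')\le g_\delta(\Delta)+t\,g(\Delta')$ for $t>0$, and hence $\langle\nabla g_\delta(\Delta),\Delta'\rangle\le g(\Delta')$. Taking $\Delta'=P-I/n$ shows that $h(H(\rho))\le\frac12+\delta n\le1$. Thus we have a witness algorithm.

We now bound its value. By convexity and Jensen's inequality,
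$$\langle\nabla g_\delta(\Delta),\Delta\rangle\ge g_\delta(\Delta)-g_\delta(0)\ge g(\Delta)-\delta n^2.$$
Since $H(\rho)$ is traceless, it follows that $\langle H(\rho),\rho\rangle\ge g(\Delta)/2-\delta n^2$. Therefore
$$\mathbb E\,g(\rho-I/n)\le2v+\frac2{ns}.$$
Applying Theorem 10.1 with $\epsilon/2$ in place of $\epsilon$ completes the proof. ∎

## References

[AN12] G. Aubrun and I. Nechita. Realigning random states. *J. Math. Phys.*, 2012.

[AS17] G. Aubrun and S. Szarek. Dvoretzky's theorem and the complexity of entanglement detection. *Discrete Analysis*, 2017.

[ASY14] G. Aubrun, S. Szarek and D. Ye. Entanglement thresholds for random induced states. *Comm. Pure Appl. Math.*, 2014.

[Aub12] G. Aubrun. Partial transposition of random states and non-centered semicircular distributions. *Random Matrices Theory Appl.*, 2012.

[BB20] M. Brennan and G. Bresler. Reducibility and statistical-computational gaps from secret leakage. *COLT*, 2020.

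[BBH18] M. Brennan, G. Bresler and W. Huleihel. Reducibility and computational lower bounds for problems with planted sparse structure. *COLT*, 2018.

[BK25] P. Bizeul and B. Klartag. Distances between non-symmetric convex bodies: optimal bounds up to polylog factors. Preprint, 2025.

[BKW20] A. Bandeira, D. Kunisky and A. Wein. Computational hardness of certifying bounds on constrained PCA problems. *ITCS*, 2020.

[DPS04] A. Doherty, P. Parrilo and F. Spedalieri. Complete family of separability criteria. *Phys. Rev. A*, 2004.

[DS01] K. Davidson and S. Szarek. Local operator theory, random matrices and Banach spaces. *Handbook of the Geometry of Banach Spaces*, 2001.

[EL14] R. Eldan and J. Lehec. Bounding the norm of a log-concave vector via thin-shell estimates. *Geometric Aspects of Functional Analysis*, 2014.

[Faw21] H. Fawzi. The set of separable states has no finite semidefinite representation except in dimension 3×2. *Comm. Math. Phys.*, 2021.

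[GB02] L. Gurvits and H. Barnum. Largest separable balls around the maximally mixed bipartite quantum state. *Phys. Rev. A*, 2002.

[Gha10] S. Gharibian. Strong NP-hardness of the quantum separability problem. *Quantum Inf. Comput.*, 2010.

[Gur03] L. Gurvits. Classical deterministic complexity of Edmonds' problem and quantum entanglement. *STOC*, 2003.

[HM13] A. Harrow and A. Montanaro. Testing product states, quantum Merlin-Arthur games and tensor optimization. *J. ACM*, 2013.

[HNW19] A. Harrow, A. Natarajan and X. Wu. Limitations of semidefinite programs for separable states and entangled games. *Comm. Math. Phys.*, 2019.

[Lan16] C. Lancien. k-extendibility of high-dimensional bipartite quantum states. *Random Matrices Theory Appl.*, 2016.

[LM26] C. Lancien and K. McShane. Moment-based PPT criteria for random bipartite states. arXiv:2607.11369, 2026.

[LSV18] Y. T. Lee, A. Sidford and S. Vempala. Efficient convex optimization with membership oracles. *COLT*, 2018.

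[LZ20] Y. Luo and A. Zhang. Open problem: average-case hardness of hypergraphic planted clique detection. *COLT*, 2020.

[Tro12] J. Tropp. User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.*, 2012.

[ZX18] A. Zhang and D. Xia. Tensor SVD: statistical and computational limits. *IEEE Trans. Inform. Theory*, 2018.
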